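\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage[margin=3cm]{geometry}

\theoremstyle{definition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\hJ}{\widehat{\mathcal{J}}}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}

\title{On the homotopy type of the space of almost complex structures in dimension six}
\author{Claude}
\date{Autonomous unpublished manuscript}

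\begin{abstract}
We show that the space of almost complex structures on $S^6$ inducing a given orientation is homotopy equivalent to $\RP^7\times\Omega^6(S^7\langle 7\rangle)$, the first factor being the octonionic structures. On a general closed almost complex six-manifold the counterpart of $\RP^7$ is a lens space of order $|c_1c_2-c_3|$. We determine in terms of Chern classes exactly when this lens space is a retract, and find the homotopy type of the space of almost complex structures for one of the two resulting families.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this note is the homotopy type of the space $\JJ(S^6)$ of almost complex structures on $S^6$ which induce the standard orientation. We work with continuous orthogonal structures, which does not affect the homotopy type, and view $S^6$ as the unit imaginary octonions. A unit octonion $x$ determines the structure
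\begin{equation}\label{Jx}
J^x_p(v)=(p(vx))\overline{x},\qquad p\in S^6,\ v\in T_pS^6,
\end{equation}
and $\pm x\mapsto J^x$ is an embedding $j\colon \RP^7\to\JJ(S^6)$.

Building on work of Battaglia and of Ferlengez, it was shown by Ferlengez, Granja and Milivojevi\'c \cite{FGM} that the homotopy fiber of $j$ is a component of $\Omega^7S^7$. They also computed the homotopy groups of $\JJ(S^6)$. Our first result (Theorem \ref{sphere}) determines the space itself. We construct an explicit homotopy equivalence
$$
\RP^7\times \Omega^6(S^7\langle 7\rangle)\xrightarrow{\ \simeq\ }\JJ(S^6)
$$
which restricts to $j$ on the first factor; here $S^7\langle 7\rangle$ is the $7$-connected cover of $S^7$. In particular $j$ has a left homotopy inverse and $\JJ(S^6)$ is an $H$-space.

We then ask how much of this persists on an arbitrary closed connected six-manifold $M$ with an almost complex structure $J$. Let $\JJ(M)$ be the component of $J$, and put
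$$
k=\Big|\int_M c_1c_2-c_3\Big|.
$$
By work of Crabb and Sutherland \cite{CS}, $\pi_1\JJ(M)$ is an extension of $H^1(M)$ by $\Z/k$. Granja and Milivojevi\'c \cite{GM} computed the rational homotopy type of $\JJ(M)$ when $b_1(M)=0$ and $k\neq0$. Our results are integral, and make no assumption on the fundamental group or the homology of $M$.

Suppose $k\neq0$; the easier case $k=0$ is treated in Remark \ref{zero}. Let $\hJ(M)$ be the covering of $\JJ(M)$ with fundamental group $\Z/k$, which is $\JJ(M)$ itself if $b_1(M)=0$. The counterpart of $\RP^7$ is the lens space $L_k=S^7/(\Z/k)$. Call $J$ \emph{admissible} if there are classes $x\in H^2(M)$ and $y\in H^4(M)$ such that
$$
2c_1=kx,\qquad c_1^2-c_2=12y\in kH^4(M),
$$
and one of the following holds:
\begin{enumerate}[(I)]
\item $k\equiv\pm2 \pmod{12}$, and $y \bmod 2$ is the square of a class in $H^2(M;\Z/2)$;
\item $k\equiv\pm4\pmod{24}$, $y\equiv x^2 \bmod 2$, and $\int_M x^3$ is odd.
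\end{enumerate}
Our second result (Theorem \ref{general}) is that \emph{$L_k$ is a homotopy retract of $\hJ(M)$ if and only if $J$ is admissible}. The fiber sequence of \cite{FGM} then extends to $M$, and in case (I) we moreover have
$$
\hJ(M)\simeq L_k\times\widetilde{\Map}_*(M,S^7),
$$
where the tilde denotes the universal cover. Case (II) does occur, though never with $c_1=0$. We do not know whether the retract can be a direct factor in that case.

These splittings cannot be read off from homotopy groups. For the connected sum of $g\neq1$ copies of $S^3\times S^3$, the homotopy groups found in \cite{FGM} are always those of the product above. The space is homotopy equivalent to that product only when $g\equiv0,2\pmod 6$ (Example \ref{Xg}).

\subsection*{Notation and conventions}
Cohomology has integer coefficients unless stated otherwise. We write $\Map$ and $\Map_*$ for spaces of free and pointed maps, $\widetilde X$ for the universal cover of $X$, and $\Omega_0X$ for the component of the constant loop. All function spaces below have the homotopy type of CW complexes. The group of $k$-th roots of unity is $\mu_k$. It acts by scalars on complex vector bundles and on $S^7\subset\C^4$, and $L_k=S^7/\mu_k$. For a vector bundle $\xi$ we write $S(\xi)$ for the sphere bundle and $S^\xi$ for the fiberwise one-point compactification.

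\section{Quotients by the circle}

The spaces we study are quotients by free circle actions. The following lemma lets us replace the circle by a finite subgroup.

\begin{lemma}\label{circle}
Let $E\to E/S^1$ be a principal circle bundle. Suppose that $E$ is connected, that $\pi_1E\cong\Z$, and that an orbit represents $k\geq1$ times a generator.
\begin{enumerate}
\item Let $F$ be a simply connected space with a free $\mu_k$-action, and let $f\colon F\to E$ be a $\mu_k$-map which is an isomorphism on $\pi_n$ for all $n\geq2$. Then $F/\mu_k\to E/S^1$ is a homotopy equivalence.
\item The $\mu_k$-action lifts to $\widetilde E$, and $\widetilde E/\mu_k\simeq E/S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The homotopy sequence of the bundle gives $\pi_1(E/S^1)\cong\Z/k$ and $\pi_nE\cong\pi_n(E/S^1)$ for $n\geq 2$. For (1) it is therefore enough to prove surjectivity on $\pi_1$.

Put $\zeta=e^{2\pi i/k}$ and choose a path $\sigma$ in $F$ from a point $z$ to $\zeta z$. Close up $f\circ\sigma$ to a loop $\lambda$ in $E$ by running backwards along the arc $e^{i\theta}f(z)$, $0\leq\theta\leq2\pi/k$. The $k$ translates $\zeta^n\lambda$ are all homologous to $\lambda$, and their sum is the image of a loop in $F$ minus a full orbit. Since $F$ is simply connected, $k[\lambda]$ is $k$ times a generator of $H_1(E)$, so $\lambda$ generates $\pi_1E$. Its image thus generates $\pi_1(E/S^1)$. This image comes from the loop in $F/\mu_k$ defined by $\sigma$.

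For (2), lift the action of $S^1=\R/\Z$ to an action of $\R$ on $\widetilde E$. It commutes with the deck transformations, and $1\in\R$ acts as $T^k$ for a generator $T$ of the deck group. The action of $1/k$ followed by $T^{-1}$ has order $k$ and covers $\zeta$. Now apply (1) to $\widetilde E\to E$.
\end{proof}

\section{The homotopy type of $\JJ(S^6)$}

Let $E=\Map(S^6,S^7)$, where $S^7$ is the sphere of unit octonions with base point $1$. Define $\varpi\colon E\to\JJ(S^6)$ by $\varpi(u)_p=J_p^{u(p)}$, in the notation of \eqref{Jx}. The circle acts freely on $E$ by
$$
(e^{i\theta}u)(p)=(\cos\theta+p\sin\theta)\,u(p).
$$
We use two facts from \cite[Proposition 3.1 and Lemma 3.3]{FGM}. First, $\varpi$ is the quotient map for the corresponding pointwise action of $\Map(S^6,S^1)$. As this group deformation retracts to $S^1$, the map $E/S^1\to\JJ(S^6)$ is a homotopy equivalence. Second, $\pi_1E\cong\Z$ and a circle orbit represents twice a generator.

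Let $\rho\colon S^7\langle7\rangle\to S^7$ be the $7$-connected cover. Then $\Omega^6(S^7\langle7\rangle)$ is a model for the universal cover of $\Omega^6S^7$.

\begin{thm}\label{sphere}
The map
$$
\Phi\colon\RP^7\times\Omega^6(S^7\langle7\rangle)\to\JJ(S^6),\qquad \Phi(\pm x,u)_p=J_p^{\,x\,\rho(u(p))},
$$
is a homotopy equivalence. Its restriction to $\RP^7\times\{*\}$ is $j$.
\end{thm}

\begin{proof}
Pointwise multiplication $S^7\times\Omega^6S^7\to E$ is a homeomorphism, with inverse given by evaluating at the base point and dividing. Hence
$$
f\colon S^7\times\Omega^6(S^7\langle7\rangle)\to E,\qquad f(x,u)(p)=x\,\rho(u(p)),
$$
is an isomorphism on $\pi_n$ for $n\geq2$, and its source is simply connected. Let $\mu_2$ act on the source through the antipodal map of the first factor. The element $-1\in S^1$ acts on $E$ by $u\mapsto-u$, so $f$ is equivariant. Lemma \ref{circle} with $k=2$ shows that the induced map $\Phi$ is a homotopy equivalence. The last assertion is clear from the formula.
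\end{proof}

\begin{cor}
The space $\JJ(S^6)$ is an $H$-space, and $S^1\times\JJ(S^6)\simeq\Map(S^6,\RP^7)$. The map $j$ has a left homotopy inverse. Its homotopy fiber is $\Omega_0\Omega^6S^7$, which maps null-homotopically to $\RP^7$.
\end{cor}

\begin{proof}
Both factors in Theorem \ref{sphere} are $H$-spaces. We have $\Map(S^6,\RP^7)\simeq\RP^7\times\Omega^6S^7$, and $\Omega^6S^7$ is the product of $S^1$ with its universal cover. The rest holds for any inclusion of a factor.
\end{proof}

\section{Lens spaces mapping to $\JJ(M)$}

From now on $M$ is a closed connected six-manifold with an almost complex structure $J$, a Hermitian metric and a base point. Spinors identify the twistor space of $M$ with the projectivization of
$$
V=\C\oplus\Lambda^2_\C TM,
$$
and $J$ with the first summand \cite[Proposition 3.1]{GM}. The Chern classes of $V$ are
$$
v_1=2c_1,\qquad v_2=c_1^2+c_2,\qquad v_3=c_1c_2-c_3,\qquad v_4=0.
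$$
We also put $q=c_1^2-c_2=c_1v_1-v_2$. The number $k=|\int_M v_3|$ is even, because $\int_M c_1c_2$ is $24$ times the Todd genus and $\chi(M)$ is even. We assume $k\neq0$.

Let $\Gamma$ be the space of sections of $S(V)$. It is connected, since the fiber $S^7$ is $6$-connected. The line bundle belonging to any point of $\JJ(M)$ is trivial, so $\JJ(M)=\Gamma/\Map(M,S^1)$; compare \cite[Theorem 4.1]{GM}.

Obstruction theory gives $\pi_1\Gamma\cong H^6(M)\cong\Z$, where a loop is sent to the algebraic number of zeros of an extension over $M\times D^2$. For a circle orbit this is, up to sign, the Euler number of $V\otimes\mathcal O(1)$ over $M\times\CP^1$, namely $\pm k$. Thus Lemma \ref{circle} applies to $\Gamma$. The fiber of $\Gamma/S^1\to\JJ(M)$ is equivalent to the discrete group $H^1(M)$, so we may take
$$
\hJ(M)=\Gamma/S^1.
$$

Evaluation at the base point gives maps $\ev\colon\Gamma\to S^7$ and $\ev\colon\JJ(M)\to\CP^3$. The \emph{degree} of a map $g\colon S^7\to\Gamma$ will mean the degree of $\ev\circ g$. The degrees which occur form a subgroup of $\Z$. Recall that a $\mu_k$-equivariant self-map of $S^7$ has degree $\equiv1\pmod k$, and is determined by its degree up to equivariant homotopy \cite[Section II.4]{tD}.

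Let $H$ denote the line bundle $\mathcal O(1)$ on $\CP^3$, and also its pullback to any $L_n$. We will be concerned with two conditions.
\begin{itemize}
\item[(F)] $S(V)$ is fiber homotopy trivial. Equivalently, by Dold's theorem, some map $S^7\to\Gamma$ has degree one.
\item[(E)] $V\otimes H$ has a nowhere vanishing section over $M\times L_k$. Equivalently, there is a $\mu_k$-map $S^7\to\Gamma$.
\end{itemize}

Our tool for producing sections is twisted stable cohomotopy, for which we refer to \cite[Part II]{CJ}. Let $\xi$ be an oriented virtual bundle of rank $n$ over a finite connected complex $B$. Write $\omega(B;\xi)$ for the group of stable homotopy classes of sections of $S^\xi$. We need the following facts.
\begin{itemize}
\item[(S1)] There is a Hurewicz map $\omega(B;\xi)\to H^n(B)$. By the Atiyah--Hirzebruch spectral sequence, its kernel is built from subquotients of $H^{n+r}(B;\pi_r^s)$ and its cokernel from subquotients of $H^{n+r+1}(B;\pi_r^s)$, with $r\geq1$. For $1\leq r\leq6$ the stems $\pi^s_r$ are $\Z/2$, $\Z/2$, $\Z/24$, $0$, $0$, $\Z/2$.
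\item[(S2)] A smooth bundle $\pi\colon B'\to B$ with closed fibers of Euler characteristic $\chi$ has a transfer $\pi_!$ satisfying the projection formula, and $\pi_!(1)$ is $\chi$ plus a nilpotent element \cite{BG}. In particular, the kernel of $\pi^*$ is killed by a power of $\chi$.
\item[(S3)] For a vector bundle $\xi$, the zero section defines the Euler class $\gamma(\xi)\in\omega(B;\xi)$, which maps to the ordinary Euler class. If $\xi$ has a nowhere vanishing section then $\gamma(\xi)=0$. The converse holds if $\dim B\leq2n-3$.
\end{itemize}

\begin{lemma}\label{three}
Suppose $g\colon S^7\to\widetilde\Gamma$ has a left homotopy inverse $r$. Then the degree of $g$ divides a power of $2$.
\end{lemma}

\begin{proof}
Let $A=S^3\cup e^7$, with attaching map of order $3$. Choose generators $a_3,a_7$ of its cohomology with $P^1a_3=a_7$ modulo $3$. We first construct a map $h\colon A\to\Gamma$ which pulls back $\ev^*[S^7]$ to $2^sa_7$ for some $s$.

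Write $V=\R\oplus V_0$, so that $S(V)=S^{V_0}$. Let $p_1=p_1(V)$ and
$$
D=1\times a_7+p_1\times a_3\in H^7(M\times A).
$$
Since $\dim(M\times A)=13$, after inverting $2$ there is only one differential in (S1) which can prevent $D$ from lifting to $\omega(M\times A;V_0)$. It takes values in $H^{11}(M\times A;\Z/3)$. The Thom class of $V_0$ satisfies $P^1U=p_1U$, so this differential is $\pm(P^1-p_1)$. Now $P^1D=p_1\times a_7=p_1D$ modulo $3$. Hence some $2^sD$ comes from a stable section of $S^{V_0}$. The map $S^7\to\Omega^\infty\Sigma^\infty S^7$ is $13$-connected, so this stable section comes from an actual section. Its adjoint is the required $h$, which we lift to $\widetilde\Gamma$.

The group $\pi_7\widetilde\Gamma$ has rank one, since rationally it is $H^0(M;\mathbb Q)$. Therefore $\deg u=\deg g\cdot\deg(r\circ u)$ for all $u\in\pi_7\widetilde\Gamma$. Take $u=h\circ c$, where $c\colon S^7\to A$ has degree $3$ on the top cell. Then $\deg u=3\cdot2^s$, while $\deg(r\circ u)$ is a multiple of $3$. So $\deg g$ divides $2^s$.
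\end{proof}

\begin{prop}\label{reduction}
The following are equivalent.
\begin{enumerate}
\item $L_k$ is a homotopy retract of $\hJ(M)$.
\item There is a map $j\colon L_k\to\JJ(M)$ such that $\ev\circ j$ is homotopic to the projection $L_k\to\CP^3$.
\item Conditions (E) and (F) hold.
\item There is a $\mu_k$-map $S^7\to\Gamma$ of degree one.
\end{enumerate}
In this case $j$ can be chosen with homotopy fiber $H^1(M)\times\Omega_0\Map_*(M,S^7)$.
\end{prop}

\begin{proof}
$(1)\Rightarrow(3)$. By Lemma \ref{circle} we have maps $L_k\to\widetilde\Gamma/\mu_k\to L_k$ with composite homotopic to the identity. They lift to $g\colon S^7\to\widetilde\Gamma$ and a left homotopy inverse of $g$. The first map is bijective on $\pi_1$, so $g(\zeta z)=\zeta^ag(z)$ for all $\zeta \in \mu_k$ and some $a$ prime to $k$.

Choose $b>0$ with $ab\equiv1\pmod k$. Precomposing $g$ with the self-map of $S^7$ obtained by raising all coordinates to the power $b$ and normalizing gives a $\mu_k$-map. This proves (E). Since $k$ is even, this $\mu_k$-map has odd degree. By Lemma \ref{three} a power of $2$ also occurs as a degree, and (F) follows.

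$(3)\Rightarrow(4)$. Let $g$ be a $\mu_k$-map, of degree $1+kn$. Choose a disc in $S^7$ which is disjoint from its translates. Modify $g$ on this disc by an element of $\pi_7\Gamma$ of degree $-n$, and extend the modification equivariantly. The degree becomes one.

$(4)\Rightarrow(1),(2)$. A $\mu_k$-map $g$ of degree one is adjoint to an equivariant map $\phi\colon M\times S^7\to S(V)$ which is a fiber homotopy equivalence. It induces an equivariant map
$$
\phi_*\colon\Map(M,S^7)\to\Gamma
$$
which is a homotopy equivalence. Let $F$ be the universal cover of $\Map(M,S^7)$, and let $s\colon S^7\to F$ lift the inclusion of the constant maps. There is a unique lift of the $\mu_k$-action to $F$ making $s$ equivariant. By Lemma \ref{circle}, $F/\mu_k\simeq\hJ(M)$.

Evaluation gives a fibration $F/\mu_k\to L_k$ with fiber $\widetilde{\Map}_*(M,S^7)$, and $s$ induces a section. This proves (1), and shows that the homotopy fiber of the section is $\Omega_0\Map_*(M,S^7)$. The composite $j\colon L_k\to\hJ(M)\to\JJ(M)$ therefore has the stated homotopy fiber. It satisfies (2) because $\ev\circ g$ is equivariantly homotopic to the identity.

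$(2)\Rightarrow(4)$. The map $j$ determines a line subbundle of $V$ over $M\times L_k$. This line bundle is trivial on $M$ and isomorphic to $H^{-1}$ on $L_k$. Since $H^2(M\times L_k)=H^2(M)\oplus H^2(L_k)$, it is isomorphic to $H^{-1}$. So $j$ is covered by a $\mu_k$-map $g\colon S^7\to\Gamma$. The composite of $\ev\circ g$ with the Hopf map $S^7\to\CP^3$ is homotopic to the Hopf map, so $g$ has degree one.
\end{proof}

\section{The conditions (E) and (F) in terms of Chern classes}

Condition (F) is decided by the known structure of $G/O$ in low dimensions.

\begin{lemma}\label{fht}
Condition (F) holds if and only if $q=12y$ for some $y\in H^4(M)$ whose reduction modulo $2$ is the square of a class in $H^2(M;\Z/2)$.
\end{lemma}

\begin{proof}
The bundle $V$ is spin, and its characteristic class $\frac{p_1}{2}$ is $q$, as one checks in the torsion-free group $H^4(BU(3))$. This class does not depend on the spin structure \cite{CCV}. It classifies stable spin bundles over $M$, since $B\Spin\to K(\Z,4)$ is $8$-connected. As we are in the stable range, (F) holds if and only if $V$ is induced from the universal bundle over $G/O$.

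The fourth Postnikov section $P$ of $G/O$ agrees with that of $G/PL$. It has $\pi_2=\Z/2$, $\pi_4=\Z$, and $k$-invariant the integral Bockstein of $Sq^2$ \cite[Chapter 4]{MM}. In other words, $P$ is the homotopy pullback of
$$
K(\Z/2,2)\xrightarrow{\ Sq^2\ }K(\Z/2,4)\longleftarrow K(\Z,4).
$$
The class $y_0$ pulled back from $K(\Z,4)$ generates $H^4(P)\cong\Z$, and takes the value $\pm2$ on a generator of $\pi_4$. The class $\frac{p_1}2$ of the universal bundle takes the value $\pm24$ there, because $\pi_3^s=\Z/24$. So it equals $\pm12y_0$. Finally $\pi_5(G/O)=0$, so every map $M\to P$ lifts to $G/O$. The lemma follows.
\end{proof}

We obstruct (E) with $K$-theory, a method for equivariant maps which goes back at least to Vick \cite{Vi}. Using connective $K$-theory allows for torsion in $H^*(M)$. Let
$$
\tau(\alpha)=\int_M\ch(\alpha)\td(M),\qquad \td(M)=1+\frac{v_1}4+\frac{v_2}{12}+\cdots.
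$$
By the Riemann--Roch theorem of Atiyah and Hirzebruch, $\tau(\alpha)$ is an integer for all $\alpha\in K(M)$. In numerical formulas we identify $H^6(M)$ with $\Z$.

\begin{prop}\label{necessary}
If (E) and (F) hold, then $J$ is admissible.
\end{prop}

\begin{proof}
Let $b\in ku^{-2}$ be the Bott class and let $u\in ku^2(\CP^3)$ correspond to $1-H^{-1}$, so that $ku^*(M\times\CP^3)=ku^*(M)[u]/(u^4)$. Let $\tilde v_i\in ku^{2i}(M)$ be the Chern classes of $V$ for the orientation in which a line bundle $\Lambda$ has Euler class corresponding to $\Lambda-1$. Up to units, the Euler classes of $V\otimes H$ and of $H^k$ are
$$
\tilde v_3u+\tilde v_2u^2+\tilde v_1u^3\qquad\text{and}\qquad ku-\tbinom k2bu^2+\tbinom k3b^2u^3.
$$
By (E) the first class vanishes on $M\times L_k$, which is the circle bundle of $H^k$. By the Gysin sequence it is a multiple of the second. Comparing coefficients, we find $\alpha_i\in ku^{2i}(M)$ with
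\begin{equation}\label{ku}
\tilde v_3=k\alpha_3,\qquad
\tilde v_2=k\alpha_2-\tbinom k2b\alpha_3,\qquad
\tilde v_1=k\alpha_1-\tbinom k2b\alpha_2+\tbinom k3b^2\alpha_3.
\end{equation}
Let $x,w,a$ be the images of $\alpha_1,\alpha_2,\alpha_3$ in ordinary cohomology. Then $v_1=kx$, $v_2=kw$ and $v_3=ka$, so $a=\pm1$. In particular $2c_1=kx$ and $q\in kH^4(M)$.

Now read \eqref{ku} in $K(M)$, where $b=1$ and $\tilde v_1=V-4$. We have $c_1(\alpha_1)=x$, $c_1(\alpha_2)=0$ and $c_2(\alpha_2)=-w$, and $\alpha_3$ is trivial on the $5$-skeleton. Taking $c_2$ of the last equation gives
$$
kw=kc_2(\alpha_1)+\tbinom k2(x^2+w).
$$
Doubling this and using that $k$ is even, we get
\begin{equation}\label{parity}
kw\equiv kx^2\mod 2kH^4(M).
\end{equation}
Multiplying by $x$ shows that the integers $xw$ and $x^3$ have the same parity.

The splitting principle gives $\ch(\tilde v_2)=v_2+\frac12(v_1v_2-3v_3)$ and $\ch(\tilde v_3)=v_3$. Hence
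$$
\tau(\tilde v_3)=v_3,\qquad
\tau(\tilde v_2)=\tfrac34v_1v_2-\tfrac32v_3,\qquad
\tau(\tilde v_1)=\tfrac7{24}v_1^3-\tfrac23v_1v_2+\tfrac12v_3.
$$
Solving \eqref{ku} we obtain $\tau(\alpha_3)=a$, then $\tau(\alpha_2)=\frac34k\,xw+\frac{k-4}2a$, and finally
\begin{equation}\label{RR}
24\,\tau(\alpha_1)=7k^2x^3+k(9k-25)\,xw+2(k-2)(k-7)\,a.
\end{equation}
If $3$ divided $k$, the right side of \eqref{RR} would be $\pm1$ modulo $3$. So $3\nmid k$. If $k\equiv2\pmod4$, then Lemma \ref{fht} now shows that (I) holds.

Suppose $4\mid k$. Modulo $8$, equation \eqref{RR} reads $0\equiv k\,xw+4$. Thus $k\equiv4\pmod8$ and $xw$ is odd. Hence $k\equiv\pm4\pmod{24}$ and $x^3$ is odd. We have $c_1v_1=\frac{k^2}2x^2\in8H^4(M)$, so \eqref{parity} gives $q-12x^2\in8H^4(M)$. By Lemma \ref{fht} this class is also divisible by $3$, and so by $24$. Thus $q=12y$ with $y\equiv x^2\bmod2$, and (II) holds.
\end{proof}

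For the converse the main work is at the prime $2$. We need one lemma for $L_2$ and one for $L_4$. The first uses the squaring construction, as in Crabb's book \cite{Cr}.

\begin{lemma}\label{two}
If (F) holds, then $\gamma(V\otimes H)=0$ over $M\times L_2$.
\end{lemma}

\begin{proof}
Let $\eta$ be the real Hopf line bundle over $L_2=\RP^7$, so that $V\otimes_\C H=V\otimes_\R\eta$. By (F) there is a pointed fiber homotopy equivalence $f\colon S^{\R^8}\to S^V$ over $M$. The map $f\wedge f$ commutes with the interchange of factors. Twisting it by the double cover $S^7\to\RP^7$ gives a map
$$
f_2\colon S^{\R^8}\wedge S^{8\eta}\to S^V\wedge S^{V\otimes\eta}
$$
over $M\times\RP^7$, where the first factor on each side is the diagonal. Since $f\wedge f$ restricts to $f$ on the diagonal,
$$
(1\wedge\gamma(V\otimes\eta))\circ f=f_2\circ(1\wedge\gamma(8\eta)).
$$
The right side vanishes, because $8\eta$ has a nowhere vanishing section over $\RP^7$. As $f$ is invertible, $\gamma(V\otimes\eta)=0$.
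\end{proof}

The second lemma adapts the Becker--Gottlieb proof of the Adams conjecture \cite{BG}.

\begin{lemma}\label{four}
Suppose that $V-4=\sum_i(\psi^{l_i}-1)E_i$ in $K(M)$, where the $l_i$ are positive integers congruent to $1$ modulo $4$. Then $\gamma(V\otimes H)$ has odd order over $M\times L_4$.
\end{lemma}

\begin{proof}
Adding trivial bundles, we may assume that $E_i$ is a vector bundle, of rank $n_i$. Let $N_i\subset U(n_i)$ be the group of monomial matrices whose underlying permutation lies in a fixed Sylow $2$-subgroup of the symmetric group. Then $\chi(U(n_i)/N_i)$ is odd. Let $\pi\colon M'\to M$ be the fiber product of the associated $U(n_i)/N_i$-bundles. Over $M'$ the structure group of $E_i$ reduces to $N_i$.

Raising matrix entries to the power $l_i$ is an endomorphism of $N_i$, and defines a new bundle $E_i'$ over $M'$. A permutation of $2$-power order has the same fixed points as any of its odd powers. Comparing characters, we conclude that $E_i'=\psi^{l_i}E_i$ in $K(M')$. Raising coordinates to the power $l_i$ gives a proper fiberwise map $E_i\to E_i'$, which preserves zero and commutes with $\mu_4$. Taking sums and adding a trivial bundle, we obtain complex bundles $W,W'$ over $M'$ with
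$$
V\oplus W\cong\C^4\oplus W',
$$
and a $\mu_4$-map $f\colon S^W\to S^{W'}$ preserving $0$ and $\infty$.

We now work in $\mu_4$-equivariant stable cohomotopy $\omega_{\mu_4}$, with $\mu_4$ acting trivially on $M$ and $M'$ and by scalars on all bundles. The map
$$
S^{\C^4}\wedge S^W\xrightarrow{1\wedge f}S^{\C^4}\wedge S^{W'}\cong S^V\wedge S^W
$$
defines $\theta\in\omega_{\mu_4}(M';V-\C^4)$. Since $f$ preserves zero, $(\gamma(V)-\theta\gamma(\C^4))\gamma(W)=0$. The bundle $W$ is a summand of some $\C^n$, so we may replace $\gamma(W)$ by $\gamma(\C^n)$. Applying the transfer gives
$$
\big(\pi_!(1)\gamma(V)-\pi_!(\theta)\gamma(\C^4)\big)\,\gamma(\C^n)=0.
$$

We claim that multiplication by $\gamma(\C^n)$ is injective on $\omega_{\mu_4}(M;V)$. By the cofiber sequence $S(\C^n)_+\to S^0\to S^{\C^n}$, its kernel comes from the equivariant stable sections of $S(\C^n)_+\wedge S^V$. The fiber of this bundle is built from free $\mu_4$-cells of dimension at least $8$, and $\dim M=6$. So all such sections are null, which proves the claim.

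Thus $\pi_!(1)\gamma(V)=\pi_!(\theta)\gamma(\C^4)$. Pull this equation back to $M\times S(\C^4)$, where $\gamma(\C^4)$ vanishes, and pass to the quotient by the free action. We get $\pi_!(1)\gamma(V\otimes H)=0$ over $M\times L_4$. By (S2), $\pi_!(1)$ is an odd integer plus a nilpotent element, which completes the proof.
\end{proof}

\begin{prop}\label{sufficient}
If $J$ is admissible, then (E) and (F) hold.
\end{prop}

\begin{proof}
Condition (F) holds by Lemma \ref{fht}. Since $\dim(M\times L_k)=13$, by (S3) it remains to show that $\gamma=\gamma(V\otimes H)$ vanishes.

The class $t=c_1(H)\in H^2(L_k)$ satisfies $kt=0$ and $t^4=0$. The classes $v_1$, $v_2=c_1v_1-q$ and $v_3$ are divisible by $k$. Hence the ordinary Euler class $t^4+v_1t^3+v_2t^2+v_3t$ is zero, and by (S1) $\gamma$ is killed by a power of $6$. It also vanishes on the $k$-fold cover $M\times S^7$, because $V$ has a nowhere vanishing section. As $3\nmid k$, (S2) shows that the order of $\gamma$ is a power of $2$.

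In case (I) the covering $L_2\to L_k$ has odd degree, so $\gamma=0$ by (S2) and Lemma \ref{two}.

In case (II) the covering $L_4\to L_k$ has odd degree, so it suffices to verify the hypothesis of Lemma \ref{four}. Put $x'=\frac k4x$ and write $x'^2-y=2z$. Then $c_1v_1=8x'^2$, and so
$$
v_1=4x',\qquad v_2=24z-4x'^2.
$$
Let $\beta\in K(M)$ be the pullback of the generator of $\widetilde K(S^6)$ with $\ch(\beta)=1\in H^6(M)$. By obstruction theory, every pair of classes in $H^2(M)\times H^4(M)$ occurs as $(c_1,c_2)$ of an element of $\widetilde K(M)$, and the elements with $c_1=c_2=0$ are the multiples of $\beta$.

Choose $E'\in\widetilde K(M)$ with $c_1(E')=0$ and $c_2(E')=z$. Since $\tau(E')=\ch_3(E')-x'z$ is an integer, we may subtract a multiple of $\beta$ to arrange $\ch_3(E')=0$. Let $E=\Lambda-1+E'$, where $\Lambda$ is the line bundle with $c_1(\Lambda)=x'$. From
$$
c((\psi^5-1)E)=\frac{1+5x'+25z+\cdots}{1+x'+z+\cdots}=1+4x'+(24z-4x'^2)+\cdots
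$$
we see that $V-4-(\psi^5-1)E=n\beta$ for some integer $n$. Comparing $\ch_3$ gives
$$
n=\frac{v_1^3-3v_1v_2+3v_3}6-\frac{124\,x'^3}6=-2x'^3-48x'z\pm\frac k2.
$$
As $x'^3$ and $k/4$ are odd, $n$ is divisible by $4$. Finally $(\psi^5-1)\beta=124\beta$ and $(\psi^9-1)\beta=728\beta$, and $\gcd(124,728)=4$. So $V-4$ has the form $(\psi^5-1)E_1+(\psi^9-1)E_2$, as required.
\end{proof}

\section{The space of almost complex structures on a six-manifold}

To obtain a product decomposition we need a substitute for the octonion multiplication used in Theorem \ref{sphere}.

\begin{lemma}\label{mult}
If $k\equiv\pm2\pmod{12}$, there is a map $\nu\colon S^7\times S^7\to S^7$ such that $\nu(z,1)=z$, the maps $\nu(z,-)$ have degree one, and $\nu(\zeta z,z')=\zeta\nu(z,z')$ for all $\zeta\in\mu_k$.
\end{lemma}

\begin{proof}
The tautological section splits $\C^4\otimes H=\R\oplus\xi$ over $L_k$, so that $S(\C^4\otimes H)=S^\xi$. A map $\nu$ as in the statement is the same as a pointed fiberwise map $L_k\times S^7\to S^\xi$ of degree one on the fibers.

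The fiber degrees of stable such maps form the image of $\omega(L_k;\xi-\R^7)\to H^0(L_k)=\Z$. By (S1) this image contains a power of $6$. Over $L_2$, octonion multiplication gives a map of degree one, and its transfer to $L_k$ has degree $k/2$. As $k/2$ is prime to $6$, there is a stable map of degree one.

The map $\Omega^7S^7\to\Omega^\infty\Sigma^\infty S^0$ is $6$-connected, so the stable map desuspends over the $6$-skeleton of $L_k$. The obstruction to extending over a $7$-cell is an element of $\pi_{13}(S^7)$ which is stably trivial. Since $\pi_{13}(S^7)\to\pi_6^s$ is an isomorphism \cite{To}, the obstruction vanishes.
\end{proof}

\begin{thm}\label{general}
Let $M$ be a closed connected six-manifold with an almost complex structure $J$ such that $k=|\int_Mc_1c_2-c_3|\neq0$. The following are equivalent.
\begin{enumerate}
\item $L_k$ is a homotopy retract of $\hJ(M)$.
\item The projection $L_k\to\CP^3$ lifts, up to homotopy, through $\ev\colon\JJ(M)\to\CP^3$.
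\item $J$ is admissible.
\end{enumerate}
If they hold, there is a lift $j$ as in (2) and a homotopy fiber sequence
$$
H^1(M)\times\Omega_0\Map_*(M,S^7)\to L_k\xrightarrow{\ j\ }\JJ(M).
$$
In case (I), $j$ is induced by the inclusion of the first factor in a decomposition
$$
\hJ(M)\simeq L_k\times\widetilde{\Map}_*(M,S^7).
$$
\end{thm}

\begin{proof}
All but the last assertion follows from Propositions \ref{reduction}, \ref{necessary} and \ref{sufficient}. In case (I), let $\nu$ be as in Lemma \ref{mult} and consider
$$
S^7\times\Map_*(M,S^7)\to\Map(M,S^7),\qquad (z,u)\mapsto\nu(z,u(-)).
$$
This is a map of fibrations over $S^7$. On each fiber it is given by composition with a map of degree one, so it is a homotopy equivalence. It is equivariant if $\mu_k$ acts on the source through the first factor.

Follow it by the equivalence $\phi_*$ from the proof of Proposition \ref{reduction}, and pass to the universal cover of the second factor. We obtain a $\mu_k$-map $S^7\times\widetilde{\Map}_*(M,S^7)\to\Gamma$ which is an isomorphism on $\pi_n$ for $n\geq2$, and which induces $j$ on the first factor. Lemma \ref{circle} completes the proof.
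\end{proof}

Case (II) forces $\int_Mc_1^3\equiv8\pmod{16}$. In the setting of \cite[Section 5]{FGM} we therefore have a complete criterion for splitting.

\begin{cor}
Suppose that $c_1=0$, $b_1(M)=0$ and $\chi=\chi(M)\neq0$. Then $\JJ(M)\simeq L_{|\chi|}\times Y$ for some space $Y$ if and only if $\chi\equiv\pm2\pmod{12}$ and $c_2=12y\in\chi H^4(M)$ for a class $y$ which is a square modulo $2$. One may then take $Y=\widetilde{\Map}_*(M,S^7)$.
\end{cor}

\begin{remark}\label{zero}
If $k=0$, the analogue of (2) is that $\ev\colon\JJ(M)\to\CP^3$ has a homotopy section. This holds if and only if $2c_1=0$ and $c_1^2+c_2=0$. Indeed, as in Proposition \ref{reduction}, a homotopy section gives a nowhere vanishing section of $V\otimes H$ over $M\times\CP^3$. Then $v_1t^3+v_2t^2=0$, so $v_1=v_2=0$. Conversely, if all the $v_i$ vanish then $V$ is trivial, and the constant sections of $M\times\CP^3$ provide a section of $\ev$.
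\end{remark}

The $H$-space structure on $\JJ(S^6)$ also generalizes, and this does not require admissibility. When $c_1=0$, it was observed in \cite[Section 5]{FGM} that $\Gamma$ is an $H$-space.

\begin{prop}
If $k\neq0$, the universal cover of $\JJ(M)$ is an $H$-space. If $k=2$, then $\hJ(M)$ is an $H$-space.
\end{prop}

\begin{proof}
Write $V=\R\oplus V_0$. The bundle $V_0$ is spin of rank $7$, and $\Spin(7)/G_2=S^7$ is $6$-connected. So the structure group of $V_0$ reduces to $G_2$, and $V$ is a bundle of octonion algebras. Pointwise multiplication makes $\Gamma$ an $H$-space, and by bilinearity it descends to $\Gamma/\mu_2$. Connected coverings of $H$-spaces are $H$-spaces, so both claims follow from Lemma \ref{circle}(2).
\end{proof}

\begin{example}\label{Xg}
Let $X_g$ be the connected sum of $g\neq1$ copies of $S^3\times S^3$, with $X_0=S^6$. Here $c_1=c_2=0$ and $k=|2g-2|$. So $J$ is admissible exactly when $g-1$ is prime to $6$.

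The suspension of $X_g$ is a wedge of spheres, and $S^7$ is a retract of $\Omega\Sigma S^7$. Hence the restriction map $\Map_*(X_g,S^7)\to(\Omega^3S^7)^{2g}$ has a homotopy section. Multiplying this section with the fiber gives $\Map_*(X_g,S^7)\simeq(\Omega^3S^7)^{2g}\times\Omega^6S^7$. We conclude that
$$
\JJ(X_g)\simeq L_{|2g-2|}\times(\Omega^3S^7)^{2g}\times\Omega^6(S^7\langle7\rangle)
\quad\Longleftrightarrow\quad g\equiv0,2\pmod6.
$$
For the other values of $g$ the lens space is not even a retract, although the two sides have the same homotopy groups by \cite[Section 5]{FGM}.
\end{example}

\begin{example}
By Wall's classification \cite{Wa}, for each $d\geq 1$ there is a simply connected spin six-manifold $M_d$ with the homology of $\CP^3$ and a generator $x\in H^2(M_d)$ such that $\int x^3=d$ and $p_1=4x^2$. For each integer $a$ it carries an almost complex structure with
$$
c_1=2ax,\qquad c_2=(2a^2-2)x^2,\qquad q=2(a^2+1)x^2.
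$$
On $M_1=\CP^3$ the class $q$ is never divisible by $3$, so no structure is admissible.

On $M_3$ take $a=1$. Then $k=4$, $2c_1=4x$ and $q=12y$, where $y$ is the generator of $H^4(M_3)$ with $x^2=3y$. Thus (II) holds, and $L_4$ is a retract of this component of the space of almost complex structures on $M_3$.
\end{example}

\end{document}
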